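\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation*}{Notation}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ext}{\operatorname{ext}\mathbb{B}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
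\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}

\begin{document}
\title{Ellipsoidal collapse of evaporating drops:\\ a short proof of stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a viscous drop that loses mass by diffusion of its vapor.
Fontelos, Hong and Hwang showed that such a drop, if it starts near a
sphere, shrinks to a point according to the $D^2$ law and becomes
ellipsoidal after rescaling. We give a short and self-contained proof of
their theorem. Our unknown is the inverse square of the radial function of
the drop. In this variable the limiting ellipsoids fill an open subset of a
linear space, and the solution comes from one application of the inverse
function theorem followed by a choice of the center.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the way in which an evaporating drop
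disappears. When evaporation is limited by the diffusion of vapor, the
squared diameter of a spherical drop is an affine function of time. This is
the $D^2$ law, associated with Maxwell and Langmuir \cite{La}. No real drop
is exactly spherical, so one would like to know whether the law survives a
perturbation of the shape.

We begin with the model. The drop is a bounded domain
$\Omega(t)\subset\R^3$ with boundary $\Gamma(t)$, outward normal $\bn$, and
mean curvature $\kappa$ (equal to $1$ on the unit sphere). The liquid has
velocity $\bu$, pressure $p$, and stress
$\bT[\bu,p]=-p\mathbf I+\nabla\bu+(\nabla\bu)^T$. The vapor has
concentration $\phi$. For a fixed $\sigma>0$ the equations are
\begin{equation}\label{fields}
\begin{cases}
-\nabla p+\Delta\bu=0,\quad \dv\bu=0 & \text{in }\Omega(t),\\
\bT[\bu,p]\bn=-\sigma\kappa\bn & \text{on }\Gamma(t),\\
\int_{\Omega(t)}\bu\,dV=\int_{\Omega(t)}\bx\times\bu\,dV=0,\\
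\Delta\phi=0 & \text{in }\R^3\setminus\overline{\Omega(t)},\\
\phi=1\ \text{ on }\Gamma(t),\quad \phi\to0 & \text{as }|\bx|\to\infty,
\end{cases}
\end{equation}
\begin{equation}\label{motion}
v_{\bn}=\bu\cdot\bn+\frac12\frac{\partial\phi}{\partial\bn}
\quad\text{on }\Gamma(t),\qquad \Gamma(0)=\Gamma^0,
\end{equation}
where $v_{\bn}$ is the normal velocity of $\Gamma(t)$. The domain
determines the fields: $\phi$ by the maximum principle, and
$(\bu,p)\in H^2\times H^1$ by the energy identity. The spheres
$|\bx|=(1-t)^{1/2}$ form a solution.

Each half of this problem has its own literature. Without evaporation it is
the capillary Stokes flow, for which G\"unther and Prokert \cite{GP} proved
that balls are stable. Without the liquid flow it describes a bubble
contracting in a porous medium or a Hele-Shaw cell, or a slowly melting
crystal. There ellipsoids evolve self-similarly \cite{Ho}, and the
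extinction is studied by means of the Newtonian potential (\cite{EE},
\cite{MKMM}). Perturbed balls in Hele-Shaw flow with suction are treated in
\cite{Vo}. The coupled problem was solved by Fontelos, Hong and Hwang
\cite{FHH}, whose proof is the only one known to us. Our aim is a simpler
proof of their main theorem.

To state it, let $\Sp$ be the unit sphere and let
$\Pi_lf=\sum_mf_{l,m}Y_{l,m}$ be the component of degree $l$ in the
spherical harmonic expansion of $f$. A solution on $[0,T')$ is called
\emph{regular} if it is the radial graph, about some fixed point, of a
positive function in $C([0,T');H^6(\Sp))\cap C^1([0,T');H^5(\Sp))$.

\begin{thm}[Stability of the collapse; Theorem 1.1 of \cite{FHH}]\label{main}
Fix $0<\lambda<1$ and $M>0$. There are $\epsilon_0,C>0$, depending only on
$\sigma,\lambda,M$, with the following property. Let
$\|g^0\|_{H^6(\Sp)}\le M$, $0<\epsilon<\epsilon_0$, and
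$\Gamma^0=\{r=1+\epsilon g^0\}$. Then there are $\bx_0\in\R^3$, $t_0\in\R$,
and a regular solution of \eqref{fields}--\eqref{motion} on $[0,T)$ of the
form
\begin{equation}\label{form}
\frac{\Gamma(t)-\epsilon\bx_0}{R(t)}=\{r=1+\epsilon g(\cdot,t)\},\qquad
R(t)=\Big(1-\frac tT\Big)^{1/2},\qquad T=1+\frac{\epsilon t_0}{2\sqrt\pi},
\end{equation}
for which the following hold.
\begin{enumerate}[label=(\alph*)]
\item The rescaled surface and fields belong to the space $\mathscr X$ of
\eqref{X}. The solution, including $(\bx_0,t_0)$, is unique in that space.
In fact, every regular solution starting from $\Gamma^0$ agrees with it as
long as both are defined.
\item If $\tilde\bx_0$ is defined by $(\Pi_1g^0)(\omega)=\tilde\bx_0\cdot\omega$,
then
\[
|\bx_0-\tilde\bx_0|+|t_0-2g^0_{0,0}|\le C\epsilon .
\]
\item There is an ellipsoid $\{r=1+\epsilon g^{\mathfrak E}\}$ such that, for
$0\le t<T$,
\[
\|g(\cdot,t)-g^{\mathfrak E}\|_{H^6(\Sp)}\le CR(t)^{\lambda},\qquad
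\big\|g^{\mathfrak E}-\Pi_0g^0-e^{-20\sigma/19}\Pi_2g^0\big\|_{H^6(\Sp)}
\le C\epsilon .
\]
\end{enumerate}
\end{thm}

The proof is completed at the end of Section \ref{sec:linear}. Since
$H^6(\Sp)\subset C(\Sp)$, part (c) contains the uniform estimates of
\cite{FHH}, and with them the $D^2$ law. The space $\mathscr X$ carries the
same norms as in \cite{FHH}, but we pull the fields back to the fixed domain
by a smoothed Hanzawa transformation. This does not affect the surface or
the uniqueness statement. It matters only for the $H^7$ norm of the vapor
field, which can be infinite without smoothing (Remark \ref{rem:hanzawa}).

\subsection{Overview of the proof}

The obstacle to a routine stability argument is that the harmonics of
degree two are neutral. In \cite{FHH} they are handled by characterizing
the stationary shapes through null quadrature domains \cite{FS} and then
parametrizing the curved family of ellipsoids. Our main observation is that
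neither step is needed. The surface $\{r=\rho\}$ is an ellipsoid centered at
the origin exactly when
\[
w=\rho^{-2}
\]
is a quadratic form, that is, when $w$ contains only the degrees $0$ and
$2$. So the neutral directions of the linear problem are exactly stationary
for the nonlinear evaporation term. The requirement that the drop converge
to an ellipsoid becomes a \emph{linear} condition on $w$, which we build
into the function space.

In Section \ref{sec:reform} we reduce the problem to one scalar equation for
$w$. In Section \ref{sec:thms} we state three facts about this equation and
solve it by the inverse function theorem.

In Section \ref{sec:elliptic} we show that the fields depend analytically
on $w$. A Neumann series in a Banach algebra suffices, and it supplies all
the nonlinear estimates. The linearization takes one explicit polynomial
Stokes flow. We need neither vector spherical harmonics nor formulas for the
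inhomogeneous problems.

In Section \ref{sec:ellipsoids} we check that ellipsoids are stationary.
This is Newton's theorem on homoeoids, whose short proof we include. Its
converse is never used.

In Section \ref{sec:linear} we solve the linear problem, choose the center
by Brouwer's theorem, and prove uniqueness by an energy estimate. Appendix
\ref{app} contains a product estimate and the standard facts that we quote:
elliptic theory for the unit ball, and continuity of composition in $H^6$.

Several ingredients are borrowed. The rescaling, the splitting into an
ellipsoid and a decaying part, and the eigenvalues are those of \cite{FHH}.
The weighted norms and their multiplicative property come from \cite{FR}.
The reduction to an analytic equation on the sphere follows \cite{GP}, and
the smoothing of the flattening map is in the spirit of \cite{Be}.
Straightening a manifold of equilibria is the idea behind \cite{PSZ}; here
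the substitution $w=\rho^{-2}$ does it explicitly. Using the inverse function
theorem on a space of orbits is Irwin's method \cite{Ir}, and removing
unstable modes by a topological argument is customary in blow-up problems
\cite{MZ}. No result of \cite{FHH} is assumed.

\begin{notation*}
$\B$ is the unit ball, $\ext=\{|\bx|>1\}$, and $\omega$ is a point of $\Sp$.
We write $\|\cdot\|_s$ for the $H^s$ norm; on $\Sp$ we take
$\|f\|_s^2=\sum_l(l+1)^{2s}\|\Pi_lf\|_{L^2}^2$. The space $H^m(\ext)$ always
has the weighted norm $\||\bx|^{-1}\psi\|_{L^2}+\|\nabla\psi\|_{H^{m-1}}$.
Constants depend only on $\sigma,\lambda,M$.
\end{notation*}

\section{Reformulation of the problem}\label{sec:reform}

In this section we derive the equation for $w$ and introduce the spaces in
which it will be solved.

\subsection{Reduction to an equation on the sphere}

For a positive function $\rho$ on $\Sp$, let
$\Omega_\rho=\{r\omega:0\le r<\rho(\omega)\}$. At the boundary point
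$\rho(\omega)\omega$ we have
\begin{equation}\label{geom}
\bn=\frac{\bN}{|\bN|},\qquad \bN=\omega-\frac{\nabla_\omega\rho}{\rho},\qquad
\kappa=\frac1{2\rho}\dv_\omega\bn ,
\end{equation}
where $\nabla_\omega$ and $\dv_\omega$ are the tangential operators on $\Sp$.
Let $(\bu,p,\phi)$ solve \eqref{fields} for $\Omega_\rho$. The fields of
$\ba+R\Omega_\rho$ are then $\bu(\xi)$, $p(\xi)/R$, $\phi(\xi)$, with
$\xi=(\bx-\ba)/R$.

Fix $\ba\in\R^3$ and $T>0$, and write
\begin{equation}\label{scale}
\Omega(t)=\ba+R\,\Omega_{\rho(\tau)},\qquad R=(1-t/T)^{1/2}=e^{-\tau}.
\end{equation}
Since $dt/d\tau=2TR^2$, the normal velocity is
$(\rho_\tau-\rho)/(2TR|\bN|)$. Hence the law of motion in \eqref{motion}
reads
\[
\rho_\tau=\rho+T\,\nabla\phi\cdot\bN+2Te^{-\tau}\,\bu\cdot\bN ,
\]
with the fields evaluated at $\rho(\omega)\omega$. For $w=\rho^{-2}$ this is
equivalent to
\begin{equation}\label{weq}
w_\tau+2w=T\big(\cV(w)+e^{-\tau}\cS(w)\big),
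\end{equation}
where the vapor term and the Stokes term are
\begin{equation}\label{VS}
\cV(w)=-2\rho^{-3}\,\nabla\phi\cdot\bN,\qquad
\cS(w)=-4\rho^{-3}\,\bu\cdot\bN .
\end{equation}

\subsection{The fixed domain and the function spaces}

Take $\Psi\in C_0^\infty(-\frac12,\frac12)$ equal to $1$ near $0$, and define
\begin{equation}\label{theta}
\Theta(r\omega)=r\omega+\omega\sum_{l\ge0}\Psi\big((l+1)(1-r)\big)\,
\Pi_l(\rho-1)(\omega).
\end{equation}
The terms of the sum are orthogonal on each sphere. The $l$-th term is
supported in a layer of thickness $(l+1)^{-1}$, and each derivative costs a
factor $C(l+1)$. Therefore
\begin{equation}\label{extension}
\|\Theta-\mathrm{id}\|_{H^m(\R^3)}\le C\|\rho-1\|_{m-1/2},\qquad m=5,6,7.
\end{equation}
If $\rho$ is near $1$ in $H^{11/2}$, then $\Theta$ is a diffeomorphism of
$\R^3$ which maps $\B$ onto $\Omega_\rho$ and is the identity for
$|\bx|\ge\frac32$. The fields on the fixed domain are
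\begin{equation}\label{pullback}
P=(p-\sigma)\circ\Theta,\qquad \bU=\bu\circ\Theta,\qquad
\Phi=(\phi-|\bx|^{-1})\circ\Theta .
\end{equation}

For a spatial domain $D$, let $\sE^s(D)$ be the space of functions on
$D\times(0,\infty)$ with
\[
\|f\|_{\sE^s}^2=\int_0^\infty e^{2\lambda\tau}
\big(\|f\|_s^2+\|f_\tau\|_{s-1}^2+\|f_{\tau\tau}\|_{s-2}^2\big)\,d\tau<\infty .
\]
Let $\sA^s(D)=H^s(D)\oplus\sE^s(D)$. Its elements are sums of a limit
$f_\infty$, independent of $\tau$, and a decaying part. These spaces are
Banach algebras in the range that we need (Lemma \ref{algebra}). The space
in Theorem \ref{main} is given by
\begin{equation}\label{X}
(P,\bU,\Phi,\rho-1)\in\mathscr X
=\sA^5(\B)\times\sA^6(\B)\times\sA^7(\ext)\times\sA^{13/2}(\Sp).
\end{equation}
In the terminology of \cite{FHH}, the limit and the decaying part are
$\epsilon$ times the ellipsoidal part and the evolution part.

\section{The main theorems for the reformulated problem}\label{sec:thms}

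In this section we state three results about \eqref{weq} and deduce its
solvability from them. Set
\[
\beta_0=\beta_1=0,\qquad
\beta_l=\sigma\,\frac{l(l+2)(2l+1)}{2(2l^2+4l+3)}\quad(l\ge2).
\]
We use only that $0\le\beta_l\le C(l+1)$ and $\beta_2=20\sigma/19$.

\begin{thm}[The elliptic problems]\label{elliptic}
Let $(X,k)$ be either $(H,6)$ or $(\sA,7)$. For $w$ near $1$ in
$X^{k-1/2}(\Sp)$, the system \eqref{fields} for $\Omega_\rho$ has a solution,
and
\[
w\mapsto(P,\bU,\Phi)\in X^{k-2}(\B)\times X^{k-1}(\B)\times X^k(\ext)
\]
is analytic and vanishes at $w=1$. The maps $\cV$ and $\cS$ are analytic
with values in $X^{k-3/2}(\Sp)$. Moreover $\cS(1)=0$ and
\begin{equation}\label{symbols}
\cV'(1)=\sum_l(4-l)\Pi_l,\qquad \cS'(1)=-\sum_l\beta_l\Pi_l .
\end{equation}
\end{thm}

When $X=\sA$, the system is solved at each $\tau\in[0,\infty]$ separately.
The proof is in Section \ref{sec:elliptic}.

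Let $\mathscr Q$ be the space of restrictions to $\Sp$ of real quadratic
forms; it is the range of $\Pi_0+\Pi_2$. For positive $q\in\mathscr Q$ put
\[
\cT(q)=\frac1{4\pi}\int_\Sp\frac{d\omega}{q(\omega)} .
\]

\begin{thm}[Stationary ellipsoids]\label{newton}
Every positive $q\in\mathscr Q$ satisfies $\cT(q)\cV(q)=2q$.
\end{thm}

This is proved in Section \ref{sec:ellipsoids}. It tells us to look for $w$
in the Banach space
\[
\mathscr W=\mathscr Q\oplus\sE^{13/2}(\Sp)\subset\sA^{13/2}(\Sp)
\]
and to take $T=\cT(w_\infty)$. Accordingly, we define
\[
\mathcal F(w)=w_\tau+2w-\cT(w_\infty)\big(\cV(w)+e^{-\tau}\cS(w)\big).
\]
Let $\mathscr Y$ be the space with the norm
$\|F\|_{\mathscr Y}^2=\int_0^\infty e^{2\lambda\tau}
(\|F\|_{11/2}^2+\|F_\tau\|_{9/2}^2)\,d\tau$. If $w=q+v$ with $q=w_\infty$,
Theorem \ref{newton} gives
\begin{equation}\label{Fsplit}
\mathcal F(w)=v_\tau+2v-\cT(q)\big(\cV(q+v)-\cV(q)\big)
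-\cT(q)e^{-\tau}\cS(q+v).
\end{equation}
Here $\cV(q+v)-\cV(q)$ is the decaying part of $\cV(w)\in\sA^{11/2}$.
Multiplication by $e^{-\tau}$ maps $\sA^{11/2}$ boundedly into $\mathscr Y$,
because $\lambda<1$. So, by Theorem \ref{elliptic}, $\mathcal F$ is analytic
from a neighborhood of $1$ in $\mathscr W$ into $\mathscr Y$, and
$\mathcal F(1)=0$. By \eqref{symbols} and \eqref{Fsplit}, the derivative
$\mathcal L=\mathcal F'(1)$ is
\begin{equation}\label{L}
\Pi_l\mathcal Lz=\partial_\tau z_l+(l-2)v_l+\beta_le^{-\tau}z_l,\qquad
z_l=\Pi_lz,\quad v_l=\Pi_l(z-z_\infty).
\end{equation}

\begin{thm}[The linear evolution problem]\label{linear}
The map $z\mapsto\big(\mathcal Lz,(I-\Pi_1)z(0)\big)$ is an isomorphism from
$\mathscr W$ onto $\mathscr Y\times(I-\Pi_1)H^6(\Sp)$. If $\mathcal Lz=0$,
then $\Pi_1z=0$ and $z_\infty=(\Pi_0+e^{-\beta_2}\Pi_2)z(0)$.
\end{thm}

We prove this in Section \ref{sec:linear}. The nonlinear problem now follows
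at once.

\begin{thm}[The nonlinear evolution problem]\label{nonlinear}
There is a smooth map $y\mapsto W[y]$, from a neighborhood of $0$ in
$H^6(\Sp)$ into $\mathscr W$, such that $w=W[y]$ solves \eqref{weq} with
$T=\cT(w_\infty)$ and satisfies
\begin{gather}
(I-\Pi_1)w(0)=1+(I-\Pi_1)y,\qquad \|w-1\|_{\mathscr W}\le C\|y\|_6,\label{W1}\\
\Pi_1w(0)=O(\|y\|_6^2),\qquad
w_\infty=1+\Pi_0y+e^{-\beta_2}\Pi_2y+O(\|y\|_6^2).\label{W2}
\end{gather}
\end{thm}

\begin{proof}
By Theorem \ref{linear} and the inverse function theorem, the map
$w\mapsto\big(\mathcal F(w),(I-\Pi_1)(w(0)-1)\big)$ has a smooth inverse near
$w=1$. Let $W[y]$ be the preimage of $\big(0,(I-\Pi_1)y\big)$. This gives
\eqref{W1}. The function $z=W'[0]y$ satisfies $\mathcal Lz=0$ and
$(I-\Pi_1)z(0)=(I-\Pi_1)y$. Hence \eqref{W2} follows from Taylor's formula
and the last assertion of Theorem \ref{linear}.
\end{proof}

\section{The elliptic problems}\label{sec:elliptic}

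In this section we prove Theorem \ref{elliptic}. The map
$w\mapsto\rho=w^{-1/2}$ is an analytic change of variables near $1$ in the
algebra $X^{k-1/2}(\Sp)$, so we may work with $\rho$.

\subsection{Analytic dependence on the surface}

We first absorb the integral constraints into the equation. For a domain
$\Omega$ with boundary $\Gamma$, define the rigid motion
\begin{equation}\label{K}
K_\Omega\bu=\int_\Omega\bu\,dV+\Big(\int_\Omega\by\times\bu\,dV\Big)\times\bx,
\end{equation}
and consider
\begin{equation}\label{stokesK}
-\dv\bT[\bu,p-\sigma]+K_\Omega\bu=0,\quad \dv\bu=0\ \text{ in }\Omega,\qquad
\bT[\bu,p-\sigma]\bn=-\sigma(\kappa-1)\bn\ \text{ on }\Gamma .
\end{equation}
Every rigid motion $\mathbf z$ satisfies $\int_\Gamma\mathbf z\cdot\bn=0$ and
$\int_\Gamma2\kappa\,\mathbf z\cdot\bn=\int_\Gamma\dv_\Gamma\mathbf z=0$.
Testing \eqref{stokesK} with $\mathbf z=K_\Omega\bu$ therefore gives
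$K_\Omega\bu=0$, and then
\[
0=\int_\Omega K_\Omega\bu\cdot\bu
=\Big|\int_\Omega\bu\Big|^2+\Big|\int_\Omega\bx\times\bu\Big|^2 .
\]
So a solution of \eqref{stokesK} solves the Stokes part of \eqref{fields}.
The vapor part says that $\phi-|\bx|^{-1}$ is harmonic outside
$\Omega_\rho$, decays at infinity, and equals $1-1/\rho$ on the boundary.

We pull these equations back by $\Theta$. This replaces $\nabla$ by
$\nabla^\Theta=(D\Theta)^{-T}\nabla$, the position $\bx$ by $\Theta$, and
$dV$ by $\det D\Theta\,dV$. The result is a linear system
\begin{equation}\label{system}
L(\rho)(P,\bU,\Phi)=\big(0,\ 0,\ -\sigma(\kappa-1)\bn,\ 0,\ 1-1/\rho\big),
\end{equation}
whose entries are the three equations in \eqref{stokesK}, the Laplace
equation, and the Dirichlet condition. We regard $L(\rho)$ as an operator
\[
X^{k-2}(\B)\times X^{k-1}(\B)\times X^k(\ext)\to
X^{k-3}(\B)\times X^{k-2}(\B)\times X^{k-\frac52}(\Sp)\times
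X^{k-2}(\ext)\times X^{k-\frac12}(\Sp),
\]
restricted to those $\Phi$ that are harmonic for $|\bx|>2$, and to data whose
fourth entry vanishes there.

By \eqref{extension}, $\Theta-\mathrm{id}\in X^k$ is a bounded linear function
of $\rho-1$. By Lemma \ref{algebra}, we may substitute small elements of our
spaces into convergent power series. Thus $(D\Theta)^{-1}$ and
$\det D\Theta$ are analytic functions of $\rho$ with values in $X^{k-1}$, both
on $\B$ and on $\{1<|\bx|<2\}$. By \eqref{geom}, so are
$\bN,\bn\in X^{k-3/2}(\Sp)$ and $\kappa\in X^{k-5/2}(\Sp)$. The operator
$L(\rho)$ is built from differentiation, traces, integration over $\B$, and
multiplication by these functions and by $\Theta$. Its coefficients are
constant for $|\bx|\ge\frac32$. The least regular products are taken in
$X^{k-3}(\B)$ and $X^{k-5/2}(\Sp)$, which are still algebras. Hence $L(\rho)$
is analytic in the operator norm, and the right-hand side of \eqref{system}
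is analytic as well.

The operator $L(1)$ is invertible by Proposition \ref{ball}. For $X=\sA$ we
apply that proposition to the limit, to the decaying part, and to its first
two $\tau$-derivatives. By the Neumann series, $L(\rho)^{-1}$ exists and is
analytic near $\rho=1$. This gives $(P,\bU,\Phi)$, which vanishes at $\rho=1$
together with the right-hand side of \eqref{system}. Finally,
\begin{equation}\label{VS2}
\cV=2\rho^{-5}-2\rho^{-3}\,\nabla^\Theta\Phi\cdot\bN,\qquad
\cS=-4\rho^{-3}\,\bU\cdot\bN\qquad\text{on }\Sp,
\end{equation}
so these maps are analytic with values in $X^{k-3/2}(\Sp)$.

\subsection{The linearization at the sphere}

It suffices to verify \eqref{symbols} for $X=H$, in the direction of a single
spherical harmonic. Let $h$ be a homogeneous harmonic polynomial of degree
$l$, and let dots denote derivatives at $\rho=1$ in the direction
$\dot\rho=h|_\Sp$. Then $\dot w=-2h$, and \eqref{geom} gives
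$\dot\kappa=-h-\frac12\Delta_\omega h=\frac12(l-1)(l+2)h$. Since
$(P,\bU,\Phi)=0$ at $\rho=1$, differentiating \eqref{system} yields
\begin{equation}\label{dot}
L(1)(\dot P,\dot\bU,\dot\Phi)=(0,\ 0,\ -\sigma\dot\kappa\,\omega,\ 0,\ h).
\end{equation}
Thus $\dot\Phi=r^{-l-1}h(\omega)$, and by \eqref{VS2}
\[
\dot\cV=-10h+2(l+1)h=(4-l)\dot w .
\]

For $l=0$ and $l=1$, the Stokes part of \eqref{dot} is solved by $\dot\bU=0$
and a constant pressure. For $l\ge2$ we use Lamb's solution \cite{Lamb}:
\[
\bv=(l-1)\big[(l+3)|\bx|^2\nabla h-2l\,h\,\bx\big]-l(l+2)\nabla h,\qquad
\varpi=2(l-1)(l+1)(2l+3)h .
\]
From $\bx\cdot\nabla h=lh$, $\Delta(|\bx|^2\nabla h)=(4l+2)\nabla h$ and
$\Delta(h\bx)=2\nabla h$ we get $\dv\bv=0$ and $\Delta\bv=\nabla\varpi$. Also
$K_\B\bv=0$, because $\nabla h$, $h\bx$ and $\bx\times\nabla h$ have mean zero
on spheres centered at the origin. Next,
\[
\bx\cdot\bv=l(l^2-1)|\bx|^2h-l^2(l+2)h,\qquad
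\bT[\bv,\varpi]\bx=-\varpi\bx+(\bx\cdot\nabla-1)\bv+\nabla(\bx\cdot\bv).
\]
On $\Sp$ the multiples of $\nabla h$ in the second formula cancel, and we
obtain
\[
\bv\cdot\omega=-l(2l+1)h,\qquad
\bT[\bv,\varpi]\omega=-2(l-1)(2l^2+4l+3)\,h\,\omega .
\]
Comparison with \eqref{dot} shows that
$\dot\bU=\sigma(l+2)\bv/\big(4(2l^2+4l+3)\big)$. Hence
$\dot\bU\cdot\omega=-\frac12\beta_lh$ on $\Sp$, and
$\dot\cS=2\beta_lh=-\beta_l\dot w$. This completes the proof of Theorem
\ref{elliptic}. \qed

\section{Stationary ellipsoids}\label{sec:ellipsoids}

In this section we prove Theorem \ref{newton} by the classical computation
of the potential inside an ellipsoid (see \cite{Ch}, \cite{Ke}).

\begin{proof}[Proof of Theorem \ref{newton}]
Let $Q$ be the quadratic form with $Q|_\Sp=q$, and let $E_s=\{Q<s\}$. Then
$E_1=\Omega_\rho$ with $\rho=q^{-1/2}$. Fix $\bx\in E_1$ and take $s$ near
$1$. Let $r_+>0>r_-$ be the roots of
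\[
Q(\bx+r\omega)=q(\omega)r^2+(\nabla Q(\bx)\cdot\omega)\,r+Q(\bx)=s .
\]
Since $r_-(\omega)=-r_+(-\omega)$, polar coordinates centered at $\bx$ give
\[
\int_{E_s}\frac{d\by}{|\bx-\by|}=\frac14\int_\Sp(r_+^2+r_-^2)\,d\omega
=\frac14\int_\Sp\Big(\frac{(\nabla Q(\bx)\cdot\omega)^2}{q^2}
+\frac{2(s-Q(\bx))}{q}\Big)d\omega .
\]
We differentiate at $s=1$. The boundary of $E_s=\sqrt s\,E_1$ moves with
normal velocity $\frac12\by\cdot\bn$, so
\[
\frac1{4\pi\cT(q)}\int_{\partial E_1}\frac{\by\cdot\bn}{|\bx-\by|}\,dS(\by)=1
\qquad\text{for all }\bx\in E_1 .
\]
The single layer potential on the left is continuous in $\R^3$, harmonic
outside $E_1$, and decays at infinity. It therefore equals $\phi$ outside
$E_1$. The jump relation gives
$\partial\phi/\partial\bn=-\bx\cdot\bn/\cT(q)$. Hence
$\nabla\phi\cdot\bN=-\rho/\cT(q)$, and \eqref{VS} gives $\cV(q)=2q/\cT(q)$.
\end{proof}

\section{The linear evolution problem}\label{sec:linear}

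In this section we prove Theorem \ref{linear} and then Theorem \ref{main}.

\subsection{The proof of Theorem \ref{linear}}

The map is bounded, by \eqref{L} and Lemma \ref{algebra}. We solve
$\mathcal Lz=F$ one degree at a time, with $z_l(0)$ prescribed for $l\ne1$.
Write $F_l=\Pi_lF$, let $|\cdot|$ be the norm of $L^2(\Sp)$, and put
$[G]^2=\int_0^\infty e^{2\lambda\tau}|G|^2d\tau$. Since
$[G(\cdot+s)]\le e^{-\lambda s}[G]$, Minkowski's inequality gives
\begin{equation}\label{mink}
\Big[\int_0^\infty e^{-\mu s}G(\cdot+s)\,ds\Big]\le\frac{[G]}{\mu+\lambda},
\qquad\mu\ge0 .
\end{equation}

In the cases $l=0,1$ the equation is $\partial_\tau v_l-(2-l)v_l=F_l$. Its
only decaying solution is
\[
v_l(\tau)=-\int_0^\infty e^{-(2-l)s}F_l(\tau+s)\,ds ,
\]
and $[v_l]+|v_l(0)|\le C[F_l]$. For $l=1$ we have $z_1=v_1$. For $l=0$ the
initial value determines $\Pi_0z_\infty=z_0(0)-v_0(0)$.

In the case $l=2$ the equation is
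$\partial_\tau z_2+\beta_2e^{-\tau}z_2=F_2$, which we solve forward in time.
As $\beta_2\ge0$, we have $\sup|z_2|\le|z_2(0)|+C[F_2]$. Since $\lambda<1$,
the equation bounds $[\partial_\tau z_2]$ by a multiple of the same quantity.
Thus $z_2$ has a limit $\Pi_2z_\infty$, and \eqref{mink} with $\mu=0$ gives
$[v_2]\le\lambda^{-1}[\partial_\tau z_2]$. If $F_2=0$, the limit is
$e^{-\beta_2}z_2(0)$.

In the case $l\ge3$ we have $v_l=z_l$, and again we solve forward in time.
Let $\mu_l=l-2-\lambda$, so that $\mu_l\ge(1-\lambda)(l+1)/4$. Multiplying
the equation by $e^{2\lambda\tau}z_l$ and discarding the nonnegative term
containing $\beta_l$, we get
\[
\mu_l[z_l]^2\le|z_l(0)|^2+\mu_l^{-1}[F_l]^2 .
\]

We multiply the last inequality by $(l+1)^{12}$, sum over $l\ge3$, and add
the three low degrees:
\[
\|z_\infty\|_{13/2}^2+\int_0^\infty e^{2\lambda\tau}\|z-z_\infty\|_{13/2}^2\,d\tau
\le C\big(\|(I-\Pi_1)z(0)\|_6^2+\|F\|_{\mathscr Y}^2\big).
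\]
Because $\beta_l\le C(l+1)$, the equation $\mathcal Lz=F$ and its
$\tau$-derivative give the same bound for the weighted norms of $z_\tau$ in
$H^{11/2}$ and of $z_{\tau\tau}$ in $H^{9/2}$. So $z\in\mathscr W$. Uniqueness
and the assertions for $F=0$ were obtained in each degree. \qed

\subsection{The proof of Theorem \ref{main}}

\emph{The choice of the center.} Theorem \ref{nonlinear} does not let us
prescribe the degree-one part of $w(0)$, so we match it by a translation.
Put $\ba_0=\epsilon\tilde\bx_0$ and let $|\ba-\ba_0|\le\epsilon$. The surface
$\Gamma^0-\ba$ is parametrized by
$\mathbf Y(\omega)=(1+\epsilon g^0(\omega))\omega-\ba$. In the algebra
$H^6(\Sp)$ we have
\[
|\mathbf Y|=1+\epsilon g^0-\ba\cdot\omega+O(\epsilon^2),\qquad
\chi:=\mathbf Y/|\mathbf Y|=\mathrm{id}+O(\epsilon).
\]
By Proposition \ref{comp}, $\Gamma^0-\ba$ is the radial graph of
$\rho_\ba=|\mathbf Y|\circ\chi^{-1}$, the map $\ba\mapsto\rho_\ba\in H^6$ is
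continuous, and $\|\rho_\ba-1\|_6\le C\epsilon$. The gradient of
$|\mathbf Y|$ is uniformly $O(\epsilon)$, so $\rho_\ba-|\mathbf Y|$ is
uniformly $O(\epsilon^2)$. Therefore $y_\ba=\rho_\ba^{-2}-1$ satisfies
\begin{equation}\label{ya}
\|y_\ba\|_6\le C\epsilon,\qquad
\sup_\Sp\big|y_\ba+2(\epsilon g^0-\ba\cdot\omega)\big|\le C\epsilon^2 .
\end{equation}
By \eqref{W2} and \eqref{ya},
\[
\Pi_1\big(y_\ba-W[y_\ba](0)\big)=2\big(\ba-\ba_0-\mathbf e(\ba)\big)\cdot\omega,
\]
where $\mathbf e$ is continuous and $|\mathbf e(\ba)|\le C\epsilon^2$. For
small $\epsilon$, the map $\ba\mapsto\ba_0+\mathbf e(\ba)$ sends the ball
$|\ba-\ba_0|\le\epsilon$ into itself. By Brouwer's theorem it has a fixed
point, which we now call $\ba$. In view of \eqref{W1}, the function
$w=W[y_\ba]$ satisfies $w(0)=1+y_\ba=\rho_\ba^{-2}$.

\medskip
\emph{Existence and the estimates.} Let $T=\cT(w_\infty)$ and
$\rho=w^{-1/2}$. Then \eqref{scale} defines a solution of
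\eqref{fields}--\eqref{motion}. It has the form \eqref{form} with
$\epsilon\bx_0=\ba$ and $\epsilon g=\rho-1$. By \eqref{W1} and Theorem
\ref{elliptic},
\[
\|(P,\bU,\Phi,\rho-1)\|_{\mathscr X}\le C\epsilon .
\]
By Lemma \ref{algebra}, the solution is regular and
$\|\rho(\tau)-\rho_\infty\|_6\le C\epsilon e^{-\lambda\tau}
=C\epsilon R^\lambda$. The limit
$1+\epsilon g^{\mathfrak E}:=\rho_\infty=w_\infty^{-1/2}$ describes an
ellipsoid, because $w_\infty\in\mathscr Q$. From \eqref{W2} and \eqref{ya}
we obtain, in the finite-dimensional space $\mathscr Q$,
\[
w_\infty=1-2\epsilon\big(\Pi_0g^0+e^{-\beta_2}\Pi_2g^0\big)+O(\epsilon^2).
\]
Taking the power $-1/2$ proves (c). Inserting the same expansion into $\cT$
gives $T=1+2\epsilon\Pi_0g^0+O(\epsilon^2)$. Since
$\Pi_0g^0=g^0_{0,0}/(2\sqrt\pi)$ and $|\ba-\ba_0|\le C\epsilon^2$, this
proves (b).

\medskip
\emph{Uniqueness.} Let $\hat\Gamma(t)$, $0\le t<\hat T$, be a regular
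solution with $\hat\Gamma(0)=\Gamma^0$, given by a radial function $\hat r$
about a point $\hat\ba$. The set of times at which
$\hat\Gamma(t)=\Gamma(t)$ is closed. It is therefore enough to show that
agreement at a time $t_1<\min(T,\hat T)$ persists for a short while.

The map $\mathbf Y(\omega,t)=\hat\ba-\ba+\hat r(\omega,t)\omega$ parametrizes
$\hat\Gamma(t)-\ba$. At $t=t_1$ this surface is a radial graph, so
$\mathbf Y/|\mathbf Y|$ is a diffeomorphism. By Proposition \ref{comp}, for
$t$ near $t_1$ the surface $\hat\Gamma(t)$ is a radial graph about $\ba$, with
a radial function that is continuous in $t$ with values in $H^6$. By the
ordinary implicit function theorem, this function is $C^1$ in $(\omega,t)$.
Rescaling by \eqref{scale}, with the same $\ba$ and $T$ as before, we obtain
a second solution $\hat w$ of \eqref{weq}, equal to $w$ at the time $\tau_1$
corresponding to $t_1$. For a short time $\|\hat w-1\|_6\le C\epsilon$, and
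\eqref{weq} shows that $\hat w$ is $C^1$ with values in $H^{9/2}$.

We apply Theorem \ref{elliptic} with $X=H$. Since $T=1+O(\epsilon)$, the mean
value theorem shows that $z=\hat w-w$ satisfies
\[
z_\tau+\sum_l(l-2+\beta_le^{-\tau})\Pi_lz=G,\qquad
\|G\|_{9/2}\le C\epsilon\|z\|_{11/2}.
\]
Pairing with $z$ in $H^5$ and writing $l-2=(l+1)-3$, we find
\[
\frac12\frac d{d\tau}\|z\|_5^2+\|z\|_{11/2}^2
\le3\|z\|_5^2+C\epsilon\|z\|_{11/2}^2 .
\]
If $C\epsilon\le1$, Gronwall's inequality gives $z=0$. Hence the two
solutions agree on $[0,\min(T,\hat T))$.

Finally, suppose that a solution has the form \eqref{scale} for some
$(\hat\ba,\hat T)$ and lies in $\mathscr X$. It is regular by Lemma
\ref{algebra}, and it shrinks to $\hat\ba$ as $t\to\hat T$. A regular solution
cannot shrink to a point inside its interval of existence, so $\hat T=T$, and
then $\hat\ba=\ba$. The rescaled surfaces coincide, and so do their limits
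and their fields. This proves (a). \qed

\begin{rem}\label{rem:hanzawa}
The transformation in \cite{FHH} is the unsmoothed map
$r\omega\mapsto(r+\Psi(1-r)(\rho-1))\omega$ of \cite{Ha}. Our uniqueness proof
involves only the surface, so it covers that convention too. The unsmoothed
map lies in $\mathrm{id}+\sA^6$, so the argument of Section
\ref{sec:elliptic} still gives $P\in\sA^5$ and $\bU\in\sA^6$, together with
$\Phi\in\sA^6$.

However, $\Phi\in\sA^7$ can fail for that map. Take $g^0=1+h$, where $h$ is
even, small in $H^6$, and not in $H^{13/2}$. By symmetry and uniqueness,
$\bx_0=0$. By Theorem \ref{elliptic}, at $\tau=0$ the function
$\epsilon^{-1}(\phi-|\bx|^{-1})$ is $C^1$-close to $|\bx|^{-1}$ on bounded
sets outside the drop, so its radial derivative does not vanish near the
drop. For $r>1$ close to $1$, we can therefore express $g^0(\omega)$ locally
as a smooth function of $\omega$ and $\Phi(r\omega,0)$. If $\Phi\in\sA^7$,
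then Lemma \ref{algebra} gives $\Phi(r\,\cdot,0)\in H^{13/2}(\Sp)$ for almost
every $r$. This would imply $g^0\in H^{13/2}$, a contradiction. The smoothing
in \eqref{theta} is what makes the $H^7$ norm available for all
$g^0\in H^6$.
\end{rem}

\appendix
\section{The function spaces and the quoted results}\label{app}

In this appendix we prove the properties of $\sA^s$ used above and state the
two standard results on which we rely.

\begin{lem}\label{algebra}
Let $D$ be $\Sp$, $\B$, or $\{1<|\bx|<2\}$, and let $s-2>\frac12\dim D$. Then
$\|fg\|_{\sA^s}\le C\|f\|_{\sA^s}\|g\|_{\sA^s}$. Moreover, if
$f\in\sE^s(\Sp)$, then
$f\in C([0,\infty);H^{s-1/2})\cap C^1([0,\infty);H^{s-3/2})$ and
\[
\|f(\tau)\|_{s-1/2}\le Ce^{-\lambda\tau}\|f\|_{\sE^s}.
\]
\end{lem}

\begin{proof}
The spaces $H^s$, $H^{s-1}$, $H^{s-2}$ are algebras contained in $L^\infty$.
This settles the products in which one factor is independent of $\tau$. For
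$f,g\in\sE^s$, the Sobolev inequality in the variable $\tau$ gives
$\sup_\tau(\|f\|_{s-1}+\|f_\tau\|_{s-2})\le C\|f\|_{\sE^s}$, and likewise for
$g$. By Moser's inequality
$\|fg\|_s\le C(\|f\|_s\|g\|_{L^\infty}+\|f\|_{L^\infty}\|g\|_s)$ and the
Leibniz rule,
\begin{align*}
\|fg\|_s&\le C\big(\|f\|_s\|g\|_{s-1}+\|f\|_{s-1}\|g\|_s\big),\\
\|(fg)_\tau\|_{s-1}&\le C\big(\|f_\tau\|_{s-1}\|g\|_{s-1}
+\|f\|_{s-1}\|g_\tau\|_{s-1}\big),\\
\|(fg)_{\tau\tau}\|_{s-2}&\le C\big(\|f_{\tau\tau}\|_{s-2}\|g\|_{s-2}
+\|f_\tau\|_{s-2}\|g_\tau\|_{s-2}+\|f\|_{s-2}\|g_{\tau\tau}\|_{s-2}\big).
\end{align*}
In each term one factor is bounded in $\tau$ and the other is square
integrable with the weight $e^{2\lambda\tau}$. This proves the product
estimate.

On $\Sp$, finite sums of harmonics satisfy
$|\frac d{d\tau}\|f\|_{s-1/2}^2|\le2\|f\|_s\|f_\tau\|_{s-1}$. Apply this to
$e^{\lambda\tau}f$, and with $s-1$ in place of $s$ to $f_\tau$. Integrating
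over $(\tau,\infty)$ and using density gives the remaining assertions.
\end{proof}

\begin{prop}[Elliptic theory for the unit ball]\label{ball}
Let $m\ge2$ be an integer.
\begin{enumerate}[label=(\roman*)]
\item The map $\psi\mapsto(\Delta\psi,\psi|_\Sp)$ is an isomorphism from the
functions in $H^m(\ext)$ that are harmonic for $|\bx|>2$ onto the pairs
$(f,h)$ with $f\in H^{m-2}(\ext)$, $f=0$ for $|\bx|>2$, and
$h\in H^{m-1/2}(\Sp)$.
\item The map
$(\bu,p)\mapsto\big(-\dv\bT[\bu,p]+K_\B\bu,\ \dv\bu,\ \bT[\bu,p]\omega|_\Sp\big)$
is an isomorphism from $H^m(\B)\times H^{m-1}(\B)$ onto
$H^{m-2}(\B)\times H^{m-1}(\B)\times H^{m-3/2}(\Sp)$.
\end{enumerate}
\end{prop}

Part (i) is the exterior Dirichlet problem. Part (ii) is the traction problem
for the Stokes system, with the rigid motions removed by \eqref{K}. Its
quadratic form
\[
\frac12\int_\B|\nabla\bu+(\nabla\bu)^T|^2
+\Big|\int_\B\bu\Big|^2+\Big|\int_\B\bx\times\bu\Big|^2
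\]
is coercive on $H^1$ by Korn's inequality, and $\dv\colon H^1\to L^2$ is
onto. So there is a unique weak solution, whose regularity is given by
\cite{ADN}; see also \cite{GP}.

\begin{prop}[\cite{Eb}, \cite{IKT}]\label{comp}
The $C^1$ diffeomorphisms of $\Sp$ of class $H^6$ form an open subset of
$H^6(\Sp;\Sp)$. For such $\chi$ and for $f\in H^6(\Sp)$, the map
$(f,\chi)\mapsto f\circ\chi^{-1}\in H^6(\Sp)$ is continuous. In particular,
by linearity in $f$, we have $\|f\circ\chi^{-1}\|_6\le C\|f\|_6$ for all
$\chi$ near the identity.
\end{prop}

\end{document}
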